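\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title{Subadjunction without the rank one condition and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Nqklt}{Nqklt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
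\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{conventions}{Conventions}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Fujino's subadjunction formula for quasi-log canonical pairs requires a certain direct image to be isomorphic to the structure sheaf. We show that a surjection onto the structure sheaf is enough, whatever the rank, and that the direct image can be replaced by the lowest Hodge piece of an arbitrary mixed Hodge module. As an application, we characterize singularities of klt type and semi-log canonical singularities by Hodge modules. We also obtain rational chain connectedness and a bound for extremal rational curves in this generality. Examples show that the formula is sharp in three respects.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

By Kawamata's subadjunction, the log canonical class of a projective log canonical pair restricts, on a minimal log canonical center, to the log canonical class of a klt pair (see \cite{Ka} and \cite{FG}). Fujino \cite[Theorem 1.1]{F-sub} extended this formula to every stratum of a quasi-log canonical (qlc) pair, at the cost of an ample perturbation. A qlc pair $[X,\omega]$ is given by a proper morphism $f\colon (Z,\Delta_Z)\to X$ from a simple normal crossing pair, where $\Delta_Z$ is a subboundary, $K_Z+\Delta_Z\sim_\R f^*\omega$, and the natural map
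\begin{equation}\label{eq-qlc}
\cO_X\longrightarrow f_*\cO_Z(\lceil-(\Delta_Z^{<1})\rceil)
\end{equation}
is an isomorphism. The last condition forces the relevant Hodge bundles to have rank one, and this is what makes a canonical bundle formula available.

Our aim is to remove this condition.

\begin{defn}[Quotient qlc pairs]\label{def-quot}
Let $\omega$ be an $\R$-line bundle on a scheme $X$. Let $f\colon Z\to X$ be a proper morphism from a simple normal crossing pair $(Z,\Gamma)$, where $\Gamma$ is a boundary $\R$-divisor. Let $\cA$ be a line bundle on $Z$ with $K_Z+\Gamma\sim_\R\cA+f^*\omega$. Suppose that, for some $q\geq0$, we are given a surjection
$$
\phi\colon\cF:=R^qf_*\cA\longrightarrow\cO_X .
$$
Then we call $[X,\omega]$ a \emph{quotient qlc pair}. It has a \emph{$\Q$-structure} if $\Gamma$, $\omega$, and the equivalence above are rational.

For a closed subset $C\subset X$, let $Z_C$ be the union of the strata of $(Z,\Gamma)$ that map into $C$, and put
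$$
\cF_C:=\ker\bigl(\cF\to R^qf_*(\cA|_{Z_C})\bigr).
$$
A closed subvariety $W\subset X$ is a \emph{stratum} if $\phi(\cF_W)\subset\cI_W$. Its \emph{rank} is the generic rank of the $\cO_W$-module $\cF/\cF_W$. We write $\partial W$ for the reduced union of the strata strictly contained in $W$.
\end{defn}

There are finitely many strata, and the irreducible components of $X$ are among them. Here is the main theorem.

\begin{thm}[Subadjunction in arbitrary rank]\label{thm-main}
Let $W$ be a stratum of a quotient qlc pair $[X,\omega]$, with normalization $\nu\colon W^\nu\to W$. Suppose that $W^\nu$ is quasi-projective, and let $H$ be an ample $\R$-divisor on it. Then there is a boundary $\R$-divisor $\Delta$ on $W^\nu$ such that:
\begin{itemize}
\item[(i)] $K_{W^\nu}+\Delta\sim_\R\nu^*(\omega|_W)+H$;
\item[(ii)] the multiplier ideal $\cJ(W^\nu,\Delta)$ is radical, and $\nu(\Nklt(W^\nu,\Delta))$ is a union of strata contained in $\partial W$;
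\item[(iii)] if $W$ has rank one, then $\nu_*\cJ(W^\nu,\Delta)=\cI_{\partial W}$ and $\Nklt(W^\nu,\Delta)=\nu^{-1}(\partial W)$.
\end{itemize}
Moreover, $W\setminus\partial W$ is normal. In particular, if $W$ is minimal, then $W$ is normal and $(W,\Delta)$ is klt. If $[X,\omega]$ has a $\Q$-structure and $H$ is a $\Q$-divisor, then $\Delta$ and the equivalence in {\rm(i)} can be taken rational.
\end{thm}

The next two remarks explain the scope of the theorem.

\begin{rem}\label{rem-qlc}
Given a qlc pair, put $A=\lceil-(\Delta_Z^{<1})\rceil$, $\Gamma=\Delta_Z+A$, $\cA=\cO_Z(A)$, and $q=0$, and let $\phi$ be the inverse of \eqref{eq-qlc}. Since $\Supp A$ contains no stratum, $\phi(\cF_C)$ is the ideal of $f(Z_C)$. Hence our strata are the qlc strata, they all have rank one, and $\partial W=\Nqklt(W,\omega|_W)$. Thus \cite[Theorem 1.1]{F-sub} is a special case of Theorem \ref{thm-main}.
\end{rem}

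\begin{rem}\label{rem-sharp}
Three natural strengthenings of Theorem \ref{thm-main} are false. One cannot take $H=0$ (Example \ref{ex-H}). The equality in (iii) can be impossible in higher rank (Example \ref{ex-rank}). It is not enough to assume that $\cA+f^*\omega-(K_Z+\Gamma)$ is nef (Example \ref{ex-nef}).
\end{rem}

In fact, the morphism $f$ is not needed either. We call $[X,\omega]$ a \emph{Hodge log canonical} (\emph{hlc}) pair if $\omega$ is a quotient of the lowest Hodge piece of a mixed Hodge module on $X$. When $\omega$ is only a $\Q$-line bundle, this is required \'etale locally. The precise definitions of hlc pairs and their strata are in Definition \ref{def-hlc}. The Hodge module need not be of geometric origin.

\begin{thm}[Subadjunction for hlc strata]\label{thm-hlc}
Theorem \ref{thm-main}, including the assertion on $\Q$-divisors, holds for every stratum of an hlc pair.
\end{thm}

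Both theorems follow from a formula that needs neither $H$ nor quasi-projectivity: $\nu^*(\omega|_W)$ is the class of a generalized log canonical pair on $W^\nu$ (Theorem \ref{thm-str}). The same formula has the following local consequence.

\begin{cor}[Hodge-theoretic criteria]\label{cor-sing}
\leavevmode
\begin{itemize}
\item[(i)] A variety $X$ is normal and locally of klt type if and only if $\cO_X$ is locally a direct summand of the lowest Hodge piece of a pure Hodge module with strict support $X$.
\item[(ii)] Let $X$ be equidimensional, $S_2$, and normal crossing in codimension one, with $K_X$ $\Q$-Cartier. Then $X$ is semi-log canonical if and only if $\cO_X$ is locally a direct summand of the lowest Hodge piece of a mixed Hodge module on $X$.
\end{itemize}
\end{cor}

We also extend \cite[Theorem 1.7]{F-sub} and the absolute case of \cite[Theorem 1.8]{F-sub}.

\begin{thm}[Rational curves]\label{thm-curves}
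Let $[X,\omega]$ be a projective quotient qlc pair or a projective hlc pair.
\begin{itemize}
\item[(i)] If $X$ is connected and $-\omega$ is ample, then $X$ is rationally chain connected.
\item[(ii)] Every $\omega$-negative extremal ray of $\overline{NE}(X)$ contains a rational curve $C$ with $0<-\omega\cdot C\leq2\dim X$.
\end{itemize}
\end{thm}

Let us compare these results with earlier work. Subadjunction is known for quasi-log schemes that are not qlc \cite{F-cone}, for log canonical centers of arbitrary normal pairs \cite{FH}, and for generalized pairs \cite{HanL}. The b-semiampleness theorem \cite{BFMT} makes $H$ unnecessary for centers of log canonical pairs. All of these results pass through a canonical bundle formula, and hence through a rank one condition. In higher rank, the closest result we know is McDonald's description of multiplier ideals by maps $\pi_*\omega_Y\to\cO_X$, where $\pi$ is a regular alteration \cite{Mc}. It corresponds to the generically finite case of Corollary \ref{cor-sing} (i). Schnell and Yang \cite{SY} proved normality and rationality of centers of minimal exponent by identifying their structure sheaves with lowest Hodge pieces.

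In place of a discriminant divisor, we attach to each divisorial valuation the largest log discrepancy of a rational section $s$ with $\phi(s)=1$. The moduli part then becomes a quotient of a nef vector bundle. This is an algebraic counterpart of the quotient metrics used in \cite{HPS}. Our definition of strata is modelled on the compatible ideals in Schwede's $F$-adjunction \cite{Sc}. The final perturbation argument is Fujino's \cite[Section 4]{F-sub}.

We do not prove that $(W^\nu,\Delta)$ can always be chosen log canonical. For quotient qlc pairs and hlc pairs in general, we leave this question open.

The paper is organized as follows. Section \ref{sec2} fixes terminology, and Section \ref{sec3} lists the facts on Hodge modules that we use. In Section \ref{sec4}, we study hlc pairs and relate them to quotient qlc pairs. Theorems \ref{thm-main} and \ref{thm-hlc} are proved in Section \ref{sec5}, and the applications in Section \ref{sec6}. Section \ref{sec7} contains the examples.

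\begin{conventions}
Schemes are separated and of finite type over $\mathbb C$, and varieties are integral. Closed subsets carry the reduced structure. Projective bundles parametrize rank one quotients. Our reference for the minimal model program is \cite{F-book}.
\end{conventions}

\section{Preliminaries}\label{sec2}

An $\R$-divisor is a \emph{subboundary} if its coefficients are at most one, and a \emph{boundary} if it is also effective. The symbols $D^{<c}$ and $D^{=1}$ denote the parts of $D$ with the indicated coefficients.

\begin{defn}[Simple normal crossing pairs]
A pair $(Z,\Gamma)$ with $Z$ equidimensional is a \emph{simple normal crossing pair} if, Zariski locally, $Z$ is a reduced divisor on a smooth variety $T$ and $\Gamma=B|_Z$, where $Z$ and $B$ have no common component and $Z+B$ has simple normal crossing support. Its \emph{strata} are the closed subvarieties that are locally irreducible components of intersections of components of $Z+B^{=1}$ and are contained in $Z$.
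\end{defn}

\begin{defn}[Multiplier ideals]
Let $X$ be normal, let $\Delta\geq0$, and suppose that $K_X+\Delta$ is $\R$-Cartier. Write $K_Y+\Delta_Y=p^*(K_X+\Delta)$ on a log resolution. Then $\cJ(X,\Delta)=p_*\cO_Y(-\lfloor\Delta_Y\rfloor)$, and $\Nklt(X,\Delta)$ is the subscheme it defines. We say that $X$ is \emph{of klt type} if $(X,\Delta)$ is klt for some $\Delta$.
\end{defn}

A \emph{prime divisor of} a function field $K$ is a prime divisor on a normal model of $K$, identified with its valuation $\ord_P$. We write $\omega_K$ for the line of rational top forms. For a $\Q$-Cartier divisor $M$ on a model, $\ord_PM$ is the coefficient of $P$ in the pull-back of $M$.

\section{Quick review of mixed Hodge modules}\label{sec3}

We use Saito's algebraic mixed Hodge modules \cite{S1,S2} with right $\mathcal D$-modules, indexed as in \cite{FFS}. Call $\cM$ \emph{effective} if $F_{-1}\cM=0$. The lowest Hodge piece of any nonzero mixed Hodge module is $F_0$ of an effective Tate twist.

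\begin{itemize}
\item[(M1)] Effective modules on $X$ are closed under subquotients and extensions. On them, $F_0$ is an exact functor to coherent $\cO_{X_{\rm red}}$-modules, and it commutes with \'etale pull-back. See \cite{S2} and \cite[1.1]{FFS}.
\item[(M2)] If $f$ is proper and $\cM$ is effective, then $H^qf_*\cM$ is effective and $F_0H^qf_*\cM=R^qf_*F_0\cM$, functorially in $\cM$. See \cite[2.3.7]{S1}, \cite[4.3]{S2}, and \cite[(1.1.3)]{FFS}.
\item[(M3)] Suppose in addition that $\cM$ is pure with strict support $W$. Then $F_0\cM$ is torsion-free on $W$, and a summand of $H^qf_*\cM$ with strict support different from $f(W)$ has $F_0=0$. See \cite[Proposition 2.6]{S3}. The proper case reduces to the projective one by Chow's lemma and the decomposition theorem.
\end{itemize}

Fix $m\geq1$. Let $\mathrm H_m(X)$ be the category of effective mixed Hodge modules on $X$ with an action of $\mu_m$. It is abelian, its objects have finite length, and its simple objects are pure with strict support. Let $S(\cM)$ be the direct summand of $F_0\cM$ on which $\mu_m$ acts by the tautological character. Then (M1)--(M3) also hold for $S$.

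For a closed subset $C\subset X$, let $\cM_C$ be the smallest subobject of $\cM$ such that $\cM/\cM_C$ is supported in $C$. It is the image of $H^0j_!j^*\cM\to\cM$, where $j$ is the inclusion of $X\setminus C$. Hence its formation commutes with \'etale pull-back. From the definition,
\begin{equation}\label{eq-sum}
\cM_{C\cap C'}=\cM_C+\cM_{C'}.
\end{equation}

Let $W$ be a variety of dimension $n$ with function field $K$, and let $\cM\in\mathrm H_m(W)$. On a smooth dense open subset $U$, we have $\cM=V(n)[n]$ for an admissible variation of mixed Hodge structure $V$ with $F^1=0$ and quasi-unipotent local monodromy. We denote this Hodge module on $U$ by $V$ too. Then $S(V)=\omega_U\otimes E$, where $E$ is the tautological eigenbundle of $F^0$. Let $E_K$ be its generic fiber.

Let $P$ be a prime divisor of $K$ and let $0\neq e\in E_K$. Define $\ord_Pe$ to be the largest $\alpha\in\Q$ such that $e$ lies, at the generic point of $P$, in the Deligne extension whose residue has eigenvalues in $[\alpha,\alpha+1)$. For $s=\theta\otimes e\in\omega_K\otimes E_K$, put
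$$
A_P(s):=1+\ord_P\theta+\ord_Pe,\qquad A_P(0):=\infty .
$$
Then $A_P(gs)=\ord_Pg+A_P(s)$ for $g\in K$, and $A_P(s+s')\geq\min\{A_P(s),A_P(s')\}$. If $K'/K$ is finite and $P'$ lies over $P$ with ramification index $r$, then
\begin{equation}\label{eq-ram}
A_{P'}(s)=rA_P(s).
\end{equation}

Suppose that $j\colon U\to Y$ is the complement of a simple normal crossing divisor $D$ on a smooth variety $Y$.

\begin{itemize}
\item[(M4)] The modules $j_!V$ and $j_*V$ are effective, and $S(j_!V)$ and $S(j_*V)$ are locally free. They consist of the sections $s$ of $\omega_U\otimes E$ with $A_P(s)>0$, respectively $A_P(s)\geq0$, along every component $P$ of $D$. See \cite[3.10, 3.11, 3.27]{S2} and \cite[Section 3]{FFS}.
\item[(M5)] If the local monodromies are unipotent, then $E$ extends to a subbundle $\overline E$ of Deligne's canonical extension \cite{Ks}. For every $P$ over $Y$, the number $\ord_Pe$ is then the order of $e$ as a rational section of the pull-back of $\overline E$. If $Y$ is projective, then $\overline E$ is nef. See \cite{FF} and \cite[Theorem 3]{FFS}.
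\end{itemize}

\section{Hodge log canonical pairs}\label{sec4}

\begin{defn}[Hlc pairs and their strata]\label{def-hlc}
Let $\cL$ be a line bundle on a scheme $X$ and put $\omega=\frac1m\cL$. An \emph{hlc structure} on $[X,\omega]$ consists of a finite open cover $\{X_i\}$, generators $\sigma_i$ of $\cL|_{X_i}$, objects $\cM_i\in\mathrm H_m(X_i)$, and surjections
$$
\phi_i\colon S(\cM_i)\to\cO_{X_i}.
$$
We require that, on the \'etale cover of $X_i\cap X_j$ given by $u^m=\sigma_i/\sigma_j$, there is an isomorphism $\cM_i\simeq\cM_j$ under which $\phi_j=u\phi_i$.

A closed subvariety $W$ is a \emph{stratum} if $\phi_i(S((\cM_i)_W))\subset\cI_W$ for all $i$. Its \emph{rank} is the generic rank of $S(\cM_i/(\cM_i)_W)$ on $W$. We define $\partial W$ as in Definition \ref{def-quot}.
\end{defn}

The compatibility says that the maps $\phi_i\cdot\sigma_i^{1/m}$ agree. In particular, any surjection $F_0\cM\to\cL$ with $\cM$ effective gives an hlc structure on $[X,\cL]$. By (M1), the scheme $X$ is reduced. Whether $W$ is a stratum can be tested in one chart, at the generic point of $W$. We omit the index $i$ in local arguments.

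\begin{prop}[Basic properties of hlc strata]\label{prop-strata}
Let $[X,\omega]$ be an hlc pair.
\begin{itemize}
\item[(i)] There are finitely many strata, and they include the irreducible components of $X$.
\item[(ii)] Every irreducible component of an intersection of two strata is a stratum.
\item[(iii)] If $W$ is a stratum, then $[W,\omega|_W]$ is an hlc pair. Its strata are the strata of $X$ contained in $W$, with the same ranks.
\item[(iv)] If $W$ is a stratum, then $W\setminus\partial W$ is normal.
\end{itemize}
\end{prop}

\begin{proof}
If $W$ is a stratum, then $\phi$ induces a surjection $S(\cM/\cM_W)\to\cO_W$. So $W$ is the support of a composition factor of $\cM$, which gives finiteness. If $W$ is a component of $X$, then $\cM_W=0$ near its generic point. This proves (i). Assertion (ii) follows from \eqref{eq-sum} and the exactness of $S$.

The surjections just found define the structure in (iii). The assertion on its strata holds because $(\cM/\cM_W)_C=\cM_C/\cM_W$ for $C\subset W$.

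For (iv), we may assume that $X=W$. Let $C$ be a component of the non-normal locus. After shrinking $W$ around the generic point of $C$, the inclusion $j$ of $W\setminus C$ factors as $\nu\circ j'$ with $j'$ an open immersion. Put $\cN=H^0j'_!j^*\cM$.

We claim that $\cN$ is effective. Each composition factor of $j^*\cM$ is a quotient of $k_!V$, where $k$ is the inclusion of a smooth affine locally closed subvariety and $V$ is effective. The module $(j'k)_!V$ is effective by (M4) and (M2), applied to a log resolution of the closure. The claim follows since $H^0j'_!$ is right exact.

Now $S(\cM_C)$ is a quotient of $\nu_*S(\cN)$. Any $\cO_W$-linear map from $\nu_*S(\cN)$ to the function field is $\nu_*\cO_{W^\nu}$-linear. Therefore $\phi(S(\cM_C))$ lies in the conductor ideal, and so in $\cI_C$. Thus $C$ is a stratum.
\end{proof}

\begin{prop}\label{prop-geom}
A quotient qlc pair with a $\Q$-structure has an hlc structure with the same strata and ranks, such that $S(\cM_i)\simeq\cF|_{X_i}$. If $\mathcal Q$ is a composition factor of $\cM_i$ with $S(\mathcal Q)\neq0$, then its support is the image of a stratum of $(Z,\Gamma)$, intersected with $X_i$.
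\end{prop}

\begin{proof}
Put $\mathcal T=\omega_Z\otimes\cA^{-1}$. Choose $m$ and $\cL$ such that $\omega=\frac1m\cL$, $m\Gamma$ is Cartier, and $\mathcal T^{m}(m\Gamma)\simeq f^*\cL$, and fix this isomorphism. In Steps 1 and 2 we work over an open set on which $\cL$ has a generator $\sigma$.

\smallskip
\noindent\emph{Step 1.}
Let $j\colon Z^\circ=Z\setminus\Supp\Gamma\to Z$ be the inclusion. On $Z^\circ$, the section $f^*\sigma$ generates $\mathcal T^m$. Let $\pi\colon\widetilde Z\to Z^\circ$ be the \'etale cover that extracts its root $\sigma^{1/m}$. Put
$$
\cN=j_*\pi_*\mathbb D\bigl(\Q^H_{\widetilde Z}[\dim Z]\bigr),
$$
and let $\mu_m$ act so that $\sigma^{1/m}$ has the tautological character. We claim that $\cN\in\mathrm H_m(Z)$ and that, for every union $Z'$ of strata (possibly empty),
\begin{itemize}
\item[(a)] $S(\cN_{Z'})=\cI_{Z'}\cA\cdot\sigma^{1/m}$;
\item[(b)] the support of a composition factor $\mathcal Q$ of $\cN_{Z'}$ with $S(\mathcal Q)\neq0$ is a stratum not contained in $Z'$.
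\end{itemize}

These assertions are \'etale local. We may therefore take part of a coordinate system $y_1,\dots,y_b,x_1,\dots,x_c$ on a smooth variety $T$ such that
$$
Z=\{y_1\cdots y_a=0\},\qquad
\Gamma=\sum_{i>a}\{y_i=0\}+\sum_k\gamma_k\{x_k=0\},\quad 0<\gamma_k<1.
$$
We may also assume that $\pi$ is induced by the Kummer cover that extracts $x^{-\gamma}=\prod x_k^{-\gamma_k}$. For $J\subset\{1,\dots,b\}$, put $y_J=\prod_{i\in J}y_i$ and $T_J=\{y_i=0\text{ for all }i\in J\}$. Let $\cK_J$ be the direct image of the Kummer variation from the complement of $\{x_1\cdots x_c\,y_J=0\}$. By (M4), $S(\cK_J)=y_J^{-1}x^{-\gamma}\omega_T$. The residue sequences \cite[(2.4.3), (2.4.4)]{FFS}, applied on the Kummer cover, give
$$
\cN=\cK_{\{1,\dots,b\}}/\cK_{\{a+1,\dots,b\}},\qquad
S(\cN)=x^{-\gamma}\omega_Z(\lfloor\Gamma\rfloor)=\cA\cdot\sigma^{1/m}.
$$

The submodules $\cK_J$ filter $\cN$ with quotients $\mathcal Q_J=\cK_J/\sum_{J'\subsetneq J}\cK_{J'}$, one for each $J$ with $T_J\subset Z$. The module $\mathcal Q_J$ is the direct image of the Kummer variation on $T_J\setminus\{x_1\cdots x_c=0\}$. The supports of its composition factors are obtained from $T_J$ by setting some of the $x_k$ equal to zero. Such a support lies in $Z'$ if and only if $T_J$ does. Hence $\cN_{Z'}$ is the image of the sum of the $\cK_J$ with $T_J\not\subset Z'$.

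The monomials $\prod_{i\notin J}y_i$ for these $J$ generate $\cI_{Z'}$, which gives (a). Since no $\gamma_k$ is an integer, the tautological eigenpart of the $\mathcal D$-module underlying $\mathcal Q_J$ is simple with support $T_J$. This gives (b).

\smallskip
\noindent\emph{Step 2.}
Put $\cM=H^qf_*\cN$. By (M2), $S(\cM)=\cF\cdot\sigma^{1/m}$. Let $C\subset X$ be closed, put $Z'=Z_C$, and consider the exact sequence
$$
H^qf_*\cN_{Z'}\to\cM\to H^qf_*(\cN/\cN_{Z'}).
$$
Let $\cM'$ be the image of the first map. By (a), $S(\cM')=\cF_C\cdot\sigma^{1/m}$. The last term is supported in $C$, so $\cM_C\subset\cM'$.

By (b), (M2), and (M3), a composition factor of $\cM'$ with $S\neq0$ has as its support the image of a stratum not contained in $Z_C$. Such a support is not contained in $C$. Since $\cM'/\cM_C$ is supported in $C$, we get $S(\cM'/\cM_C)=0$. That is,
\begin{equation}\label{eq-FC}
S(\cM_C)=\cF_C\cdot\sigma^{1/m}.
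\end{equation}
The case $C=\emptyset$ of this discussion gives the last assertion of the proposition.

\smallskip
\noindent\emph{Step 3.}
Carry out this construction for local generators $\sigma_i$, and put $\phi_i(g\cdot\sigma_i^{1/m})=\phi(g)$. After adjoining $u$ with $u^m=\sigma_i/\sigma_j$, the two cyclic covers are identified by $\sigma_i^{1/m}=u\sigma_j^{1/m}$. Then $\phi_j=u\phi_i$, so we have an hlc structure. The strata and their ranks agree by \eqref{eq-FC}.
\end{proof}

\begin{lem}[Rational approximation]\label{lem-rat}
Let $[X,\omega]$ be a quotient qlc pair, and write $\omega=\sum c_l\cL_l$ with line bundles $\cL_l$. Then $\omega$ is a convex combination of classes $\omega'=\sum c_l'\cL_l$, with $c'$ rational and arbitrarily close to $c$, such that each $[X,\omega']$ is a quotient qlc pair with a $\Q$-structure and with the same $\cF$, strata, and ranks.
\end{lem}

\begin{proof}
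Group the components of $\Gamma$ by their coefficients, so that $\Gamma=\lfloor\Gamma\rfloor+\sum\gamma_k\Gamma_k$ with $\Gamma_k$ Cartier and $0<\gamma_k<1$. The equation
$$
K_Z+\lfloor\Gamma\rfloor+\sum\gamma'_k\Gamma_k=\cA+\sum c_l'f^*\cL_l
$$
in $\operatorname{Pic}(Z)\otimes\R$ defines a rational affine subspace containing $(\gamma,c)$. Write $(\gamma,c)$ as a convex combination of nearby rational points of this subspace. For these points, $\cA$, $\phi$, and the strata of the pair on $Z$ are unchanged.
\end{proof}

\section{Subadjunction for hlc pairs}\label{sec5}

Let $K$, $V$, and $E$ be as in Section \ref{sec3}, and let $\phi\colon\omega_K\otimes E_K\to K$ be a nonzero $K$-linear map. For a prime divisor $P$ of $K$, put
$$
a_\phi(P):=\sup\{A_P(s)\mid\phi(s)=1\}.
$$
For $g\in K^*$, we have $a_{g\phi}(P)=a_\phi(P)-\ord_Pg$.

\begin{lem}\label{lem-descent}
Let $K'/K$ be finite, let $\phi'$ be the base change of $\phi$, and let $P'$ lie over $P$ with ramification index $r$. Then $a_{\phi'}(P')=r\,a_\phi(P)$.
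\end{lem}

\begin{proof}
By passing to a Galois closure, we may assume that $K'/K$ is Galois with group $G$. The inequality $\geq$ follows from \eqref{eq-ram}.

Conversely, suppose that $\phi'(s')=1$. By weak approximation, choose $g\in K'$ very close to $1$ at $P'$ and very close to $0$ at the other divisors over $P$. The residue of $\Tr g$ at $P$ is a positive integer. Dividing by this unit, we may assume that $\Tr g=1$. We then have $A_{P''}(gs')\geq A_{P'}(s')$ for every $P''$ over $P$. The section $s=\sum_{\gamma\in G}\gamma(gs')$ is defined over $K$, and it satisfies $\phi(s)=1$ and $rA_P(s)\geq A_{P'}(s')$.
\end{proof}

The next lemma replaces the canonical bundle formula.

\begin{lem}\label{lem-nef}
Fix $0\neq\theta\in\omega_K$. There are a smooth projective model $\overline Y$ of $K$ and a nef $\Q$-divisor $M$ on $\overline Y$ such that
$$
a_\phi(P)=1+\ord_P\theta+\ord_PM
$$
for every prime divisor $P$ of $K$.
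\end{lem}

\begin{proof}
Apply Kawamata's covering trick, take the Galois closure, and resolve equivariantly. We obtain a Galois extension $K'/K$ with group $G$ and a smooth projective $G$-model $Y'$ of $K'$, such that the pull-back of $V$ is defined outside a simple normal crossing divisor and has unipotent local monodromies. Let $\overline E$ be the nef bundle on $Y'$ given by (M5).

Put $\psi(e)=\phi'(\theta\otimes e)$. Then $\psi(\overline E)\subset K'$ is a nonzero $G$-invariant fractional ideal. After an equivariant blow-up, it equals $\cO_{Y'}(M')$ for a $G$-invariant divisor $M'$. This line bundle is a quotient of $\overline E$, so $M'$ is nef. By (M5), every prime divisor $P'$ of $K'$ satisfies
$$
\max\{\ord_{P'}e\mid\psi(e)=1\}=\ord_{P'}M'.
$$
Hence $a_{\phi'}(P')=1+\ord_{P'}\theta+\ord_{P'}M'$.

The divisor $M'$ is the pull-back of a nef $\Q$-Cartier $\Q$-divisor on $Y'/G$. Let $M$ be the pull-back of the latter to a projective resolution $\overline Y$ of $Y'/G$. If $P'$ lies over $P$ with index $r$, then $\ord_{P'}M'=r\ord_PM$ and $1+\ord_{P'}\theta=r(1+\ord_P\theta)$. Lemma \ref{lem-descent} finishes the proof.
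\end{proof}

We next compare $A_P$ with the regularity of sections of $S(\cM)$. A section of $S(\cM)$ and its image in $\omega_K\otimes E_K$ are denoted by the same letter.

\begin{lem}\label{lem-val}
Let $W$ be an affine variety and let $\cM\in\mathrm H_m(W)$.
\begin{itemize}
\item[(i)] Let $P$ be a prime divisor with center $C$ on $W$. Every section $s$ of $S(\cM)$ satisfies $A_P(s)\geq0$. Every section $s$ of $S(\cM_C)$ satisfies $A_P(s)>0$.
\item[(ii)] Let $j\colon U\to W$ be a smooth dense affine open subset on which $\cM$ is a variation $V$. Let $p\colon Y\to W$ be a projective resolution that is an isomorphism over $U$, with $Y\setminus U$ a simple normal crossing divisor. Then $S(j_!V)\simeq S(\cM_{W\setminus U})$, and the module of global sections of this sheaf is
$$
N=\{s\in\omega_K\otimes E_K\mid A_Q(s)>0\text{ for all prime divisors }Q\subset Y\}.
$$
\end{itemize}
\end{lem}

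\begin{proof}
In the situation of (ii), let $j'\colon U\to Y$ be the inclusion. Both $j$ and $j'$ are affine, so $j_!V=H^0p_*j'_!V$ and $j_*V=H^0p_*j'_*V$. For a divisor $Q$ meeting $U$, the condition $A_Q(s)>0$ says that $s$ is regular along $Q$. By (M2) and (M4), the sheaf $S(j_!V)$ is therefore torsion-free with global sections $N$. It surjects onto $S(\cM_{W\setminus U})$, and this surjection is generically an isomorphism. This proves (ii).

For (i), choose $U$ and $Y$ as in (ii) such that $P$ is a component of $Y\setminus U$. The morphism $\cM\to j_*V$ sends $S(\cM)$ into $p_*S(j'_*V)$, so $A_P(s)\geq0$ by (M4).

Let $\cN=(j'_*V)_P$. The target of the composite
$$
\cM\to H^0p_*j'_*V\to H^0p_*(j'_*V/\cN)
$$
is supported in $C$, so the composite kills $\cM_C$. Hence $S(\cM_C)$ maps into $p_*S(\cN)$. Near the generic point of $P$, the module $\cN$ is the image of $j'_!V$. The strict inequality now follows from (M4).
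\end{proof}

The following result extends Fujino's structure theorem \cite[Theorem 1.7]{F-slctriv} to arbitrary rank.

\begin{thm}[Structure theorem for hlc strata]\label{thm-str}
Let $W$ be a stratum of an hlc pair $[X,\omega]$. There are a $\Q$-Cartier $\Q$-divisor $\Omega$ representing $\nu^*(\omega|_W)$, a smooth projective variety $\overline Y$ birational to $W$, and a nef $\Q$-divisor $M$ on $\overline Y$ with the following properties. Let $p\colon Y\to W^\nu$ be any projective resolution such that $Y\dashrightarrow\overline Y$ is a morphism. Let $M_Y$ be the pull-back of $M$, and define $B_Y$ by
$$
K_Y+B_Y+M_Y=p^*\Omega,
$$
where $K_Y$ is the divisor of a fixed rational top form. Then:
\begin{itemize}
\item[(a)] $B_Y$ is a subboundary and $p_*B_Y$ is effective;
\item[(b)] the image in $W$ of each component of $B_Y^{=1}$ is a stratum;
\item[(c)] if $W$ is a component of $X$, then every prime divisor of $W^\nu$ contained in the conductor of $X$ has coefficient one in $p_*B_Y$;
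\item[(d)] if $W$ has rank one and $B_Y$ has simple normal crossing support, then $(\nu p)_*\cO_Y(-\lfloor B_Y\rfloor)=\cI_{\partial W}$.
\end{itemize}
\end{thm}

\begin{proof}
Except in the proof of (c), we may assume that $X=W$, by Proposition \ref{prop-strata} (iii).

\smallskip
\noindent\emph{Step 1: construction.}
Fix a nonempty chart $X_0$ and a form $\theta$. Let $\overline Y$ and $M$ be given by Lemma \ref{lem-nef} for $\phi_0$. Put $K_Y=\operatorname{div}\theta$ and $\Omega=\frac1m\operatorname{div}(\nu^*\sigma_0)$. Let $P\subset Y$ be a prime divisor whose center meets a chart $X_i$. The transition rule in Definition \ref{def-hlc} and Lemma \ref{lem-descent} give
$$
a_{\phi_i}(P)=a_{\phi_0}(P)-\tfrac1m\ord_P(\sigma_0/\sigma_i)=a_{\phi_0}(P)-\ord_P\Omega .
$$
Consequently,
\begin{equation}\label{eq-disc}
a_{\phi_i}(P)=1-\operatorname{coeff}_PB_Y .
\end{equation}
All the remaining assertions are local on $W$. We may thus assume that $W$ is affine and lies in a single chart $(\cM,\phi)$.

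\smallskip
\noindent\emph{Step 2: the coefficients are at most one, and {\rm(b)} holds.}
There is a section $s$ of $S(\cM)$ with $\phi(s)=1$. Lemma \ref{lem-val} (i) gives $a_\phi(P)\geq0$.

Suppose that the center $C$ of $P$ is not a stratum. Then some section $s$ of $S(\cM_C)$ has $\phi(s)\notin\cI_C$, so $\ord_P\phi(s)=0$. The same lemma gives $a_\phi(P)\geq A_P(s/\phi(s))>0$. By \eqref{eq-disc}, $B_Y$ is a subboundary and (b) holds.

\smallskip
\noindent\emph{Step 3: effectivity and {\rm(c)}.}
Choose a small $U$ and blow up $Y$ outside $U$, so that we are in the situation of Lemma \ref{lem-val} (ii). This does not change $p_*B_Y$. Under the hypothesis of (d), it does not change $p_*\cO_Y(-\lfloor B_Y\rfloor)$ either, because $K_Y+B_Y$ is replaced by its pull-back.

The module $N$ of that lemma is an $\cO(W^\nu)$-module, and $\phi(N)\subset\cO(W)$. Let $P$ be a prime divisor on $W^\nu$ with uniformizer $t$. Since $p$ is an isomorphism over the generic point of $P$, the localization of $N$ there is
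$$
N_P=\{s\mid A_P(s)>0\}.
$$
Suppose that $a_\phi(P)>1$, and choose $s$ with $\phi(s)=1$ and $A_P(s)>1$. Then $s/t\in N_P$, so $1/t\in\phi(N_P)\subset\cO_{W^\nu,P}$. This contradiction proves (a).

In the situation of (c), take $X$ affine and $U$ open in $X$. The morphism $j_!V\to\cM$ then exists on $X$ itself. So $\phi(N)$ is an ideal of $\cO(X)$ that vanishes on the other components and is an $\cO(W^\nu)$-module. It is therefore contained in the conductor ideal of $X$. If $P$ lies in the conductor, then $1\notin\phi(N_P)$, and hence $a_\phi(P)=0$.

\smallskip
\noindent\emph{Step 4: rank one.}
In this case $\phi$ is generically an isomorphism, so $A_P(s)=a_\phi(P)+\ord_P\phi(s)$. By \eqref{eq-disc} and (a),
$$
\phi(N)=H^0(Y,\cO_Y(-\lfloor B_Y\rfloor))=H^0(Y,\cO_Y(-B_Y^{=1})).
$$
Since $\phi(N)\subset\cO(W)$, it is the radical ideal of $\Sigma=\nu p(B_Y^{=1})$. By (b), $\Sigma\subset\partial W$.

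Conversely, let $W'\subsetneq W$ be a stratum. It does not meet $U$, because a variation has no nonzero quotient of smaller support. Thus $\cM_{W\setminus U}\subset\cM_{W'}$, and
$$
\cI_\Sigma=\phi(S(\cM_{W\setminus U}))\subset\phi(S(\cM_{W'}))\subset\cI_{W'}.
$$
Hence $\Sigma=\partial W$, which proves (d).
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{thm-hlc}]
Normality is Proposition \ref{prop-strata} (iv). For the rest, we perturb as in \cite[Section 4]{F-sub}.

Choose $p\colon Y\to W^\nu$ in Theorem \ref{thm-str} to be a composite of blow-ups with centers of codimension at least two, such that the exceptional locus together with $\Supp B_Y$ is a simple normal crossing divisor. There is an effective exceptional divisor $F$ with $-F$ $p$-ample. For rational $0<\varepsilon\ll1$, the divisor $p^*H-\varepsilon F$ is ample and $\lfloor B_Y+\varepsilon F\rfloor=\lfloor B_Y\rfloor$.

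Let $L_Y$ be the pull-back of an ample divisor on $\overline Y$. For $0<\delta\ll1$, the divisor $p^*H-\varepsilon F-\delta L_Y$ is ample and $M_Y+\delta L_Y$ is semi-ample. So their sum $p^*H-\varepsilon F+M_Y$ is ample. By Bertini's theorem, it is $\R$-linearly equivalent to a general effective divisor $G$ with coefficients less than one. Then $\Delta_Y=B_Y+\varepsilon F+G$ has simple normal crossing support, $\lfloor\Delta_Y\rfloor=\lfloor B_Y\rfloor$, and
$$
K_Y+\Delta_Y\sim_\R p^*(\Omega+H).
$$

Put $\Delta=p_*\Delta_Y$. It is a boundary by Theorem \ref{thm-str} (a), it satisfies (i), and $K_Y+\Delta_Y=p^*(K_{W^\nu}+\Delta)$. Since $B_Y^{<0}$ is exceptional,
$$
\cJ(W^\nu,\Delta)=p_*\cO_Y(-\lfloor B_Y\rfloor)=p_*\cO_Y(-B_Y^{=1}).
$$
This is the radical ideal of $p(B_Y^{=1})$, so (ii) follows from Theorem \ref{thm-str} (b). In rank one, Theorem \ref{thm-str} (d) gives $\nu_*\cJ(W^\nu,\Delta)=\cI_{\partial W}$. Hence $\cJ(W^\nu,\Delta)=\cI_{\partial W}\cdot\cO_{W^\nu}$, and (iii) holds. If $H$ is a $\Q$-divisor, then $G$ and the equivalences can be chosen rational.
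\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
If $[X,\omega]$ has a $\Q$-structure, combine Proposition \ref{prop-geom} with Theorem \ref{thm-hlc}. In general, choose $\omega'$ in Lemma \ref{lem-rat} so close to $\omega$ that $H'=H+\nu^*((\omega-\omega')|_W)$ is ample. Then apply the first case to $\omega'$ and $H'$.
\end{proof}

\section{On singularities and rational curves}\label{sec6}

\begin{proof}[Proof of Corollary \ref{cor-sing}]
We may assume that $X$ is affine. Suppose first that $\cO_X$ is a direct summand of the lowest Hodge piece of $\cM$. After a Tate twist, the projection makes $[X,0]$ an hlc pair with $m=1$.

In case (i), all composition factors of $\cM$ have support $X$. So $X$ is the only stratum, and Theorem \ref{thm-hlc} shows that $X$ is normal and of klt type.

In case (ii), apply Theorem \ref{thm-str} to a component $W$ of $X$. Let $\Theta$ be the conductor divisor on $W^\nu$, and write $K_Y+\Theta_Y=p^*(K_{W^\nu}+\Theta)$. The divisor $\Theta_Y-B_Y$ is numerically equivalent to $M_Y$ over $W^\nu$, so it is $p$-nef. Also $p_*(B_Y-\Theta_Y)\geq0$ by (a) and (c). The negativity lemma gives $\Theta_Y\leq B_Y$. Hence $(W^\nu,\Theta)$ is log canonical, and $X$ is semi-log canonical.

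Conversely, a klt pair is a qlc pair without qlc centers, and an affine semi-log canonical scheme is a qlc pair by \cite[Theorem 1.2]{F-slc}. By Remark \ref{rem-qlc}, Lemma \ref{lem-rat}, and Proposition \ref{prop-geom}, we locally have $\cO_X\simeq S(\cM)$. This is a direct summand of $F_0\cM$. In the klt case, each composition factor $\mathcal Q$ with $S(\mathcal Q)\neq0$ has support $X$, and $S(\mathcal Q)$ is torsion-free by (M3). Comparing ranks shows that there is exactly one such factor, and $S(\mathcal Q)\simeq\cO_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-curves}]
(i) By Lemma \ref{lem-rat} and Proposition \ref{prop-geom}, we may assume that $[X,\omega]$ is an hlc pair. Since $X$ is connected, it is enough to show that every stratum $W$ is rationally chain connected. We use induction on $\dim W$.

Theorem \ref{thm-hlc}, with $H$ small and rational, gives a boundary $\Q$-divisor $\Delta$ such that $-(K_{W^\nu}+\Delta)$ is ample. Put $\Sigma=\Nklt(W^\nu,\Delta)$. Such a pair is rationally chain connected modulo its non-klt locus (see \cite{HM} and \cite[Theorem 1.2]{BP}). That is, either $\Sigma$ is empty and $W^\nu$ is rationally chain connected, or every point is joined to $\Sigma$ by a chain of rational curves.

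In the second case, $\Sigma$ is connected by Nadel vanishing. So $\nu(\Sigma)$ lies in one connected component of $\partial W$. That component is rationally chain connected by induction, and therefore so is $W$.

(ii) Let $W$ run over the components of $X$. By Theorem \ref{thm-str} (a), $\nu^*(\omega|_W)$ is the class of a generalized log canonical pair whose nef part is a nonnegative combination of nef Cartier divisors. For real coefficients, take the convex combination in Lemma \ref{lem-rat}.

The cone theorem for such pairs \cite[Theorem 1.3]{HL} says that $\overline{NE}(W^\nu)$ is the sum of its $\nu^*\omega$-nonnegative part and of rays spanned by rational curves $C'$ with $0<-\nu^*\omega\cdot C'\leq2\dim W$. The cone $\overline{NE}(X)$ is the sum of the images of these cones. Indeed, this sum is closed because an ample class on $X$ pulls back to an ample class on each $W^\nu$. An $\omega$-negative extremal ray is therefore spanned by some $C=\nu(C')$, and $C$ satisfies the required bound.
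\end{proof}

\section{Examples}\label{sec7}

We finish by justifying Remark \ref{rem-sharp}.

\begin{ex}[The ample divisor is necessary]\label{ex-H}
Let $E$ be an elliptic curve. Let $Z_0$ be the blow-up of $E\times E$ at the origin, and let $g\colon Z_0\to E$ be induced by the first projection. Let $D$ be the disjoint union of the strict transforms of $E\times\{0\}$ and of the diagonal.

The residue sequence shows that $\mathcal U=g_*\omega_{Z_0/E}(D)$ is an extension of $\cO_E$ by $\cO_E$. The restriction $H^1(\cO_{Z_0})\to H^1(\cO_D)$ is an isomorphism, and so is its dual $H^0(\omega_D)\to H^1(\omega_{Z_0})$. Thus $h^0(\mathcal U)=1$, and the extension does not split.

Let $\pi\colon X=\PP(\mathcal U)\to E$ be Atiyah's ruled surface, and let $C_0\in|\cO_X(1)|$. Put $f\colon Z=Z_0\times_EX\to X$, let $\Gamma$ be the pull-back of $D$, and set
$$
\omega=K_X+C_0,\qquad\cA=\cO_Z(K_Z+\Gamma-f^*\omega).
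$$
Then $f_*\cA=\pi^*\mathcal U\otimes\cO_X(-1)$ surjects onto $\cO_X$. Every stratum of $(Z,\Gamma)$ dominates $X$, so $\partial X=\emptyset$.

We have $C_0^2=0$. No complete curve is disjoint from $C_0$, because the trace from such a multisection would split $\mathcal U$. Hence the only effective $\R$-divisor numerically equivalent to $\omega-K_X$ is $C_0$ itself. Since $(X,C_0)$ is not klt, Theorem \ref{thm-main} fails for $H=0$.
\end{ex}

\begin{ex}[Equality fails in higher rank]\label{ex-rank}
Let $X=\PP^3$ and $\omega=\cO(-1)$. Let $Z$ be the disjoint union of four copies of $X$, and let $\cA=\cO(-1)$. Take $\Gamma=\{x_0x_1=0\}$ on the first two copies and $\Gamma=\{x_2x_3=0\}$ on the last two. Put
$$
\phi=(x_2,x_3,x_0,x_1)\colon\cO(-1)^{\oplus4}\to\cO .
$$
For $\ell_1=\{x_0=x_1=0\}$, we have $\cF_{\ell_1}=\cI_{\ell_1}(-1)^{\oplus2}\oplus\cO(-1)^{\oplus2}$, which maps into $\cI_{\ell_1}$. So $\ell_1$ is a stratum, and by symmetry so is $\ell_2=\{x_2=x_3=0\}$. The plane $\Pi=\{x_0=0\}$ is not a stratum, because $\phi(\cF_\Pi)$ contains the ideal generated by $x_1$. The other coordinate planes are excluded in the same way.

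Hence $\partial X=\ell_1\sqcup\ell_2$. If $\deg H<1$, then Nadel vanishing shows that no effective $\Delta$ with $K_X+\Delta\sim_\R\omega+H$ has a disconnected non-klt locus. So $\Nklt(X,\Delta)=\partial X$ is impossible. In particular, these strata do not come from any qlc structure on $[X,\omega]$.
\end{ex}

\begin{ex}[Nef twists are not allowed]\label{ex-nef}
Keep $E$ and $\mathcal U$ from Example \ref{ex-H}. Let $h\colon E\times\PP^1\to\PP^1$ be the projection; we omit pull-backs from the notation. Using $\cO(-1)\subset\cO^{\oplus2}\subset\mathcal U^{\oplus2}$, put $\mathcal G=\mathcal U^{\oplus2}/\cO(-1)$. This bundle is nef and fits into
$$
0\to\cO(1)\to\mathcal G\to\cO^{\oplus2}\to0 .
$$
The connecting map for $h$ is the tautological surjection $\tau\colon\cO^{\oplus2}\to\cO(1)$.

The image of $h_*\Sym^2\mathcal G$ in $\Sym^2\cO^{\oplus2}$ contains $(\ker\tau)^2=\cO(-2)$. It is also contained in the kernel of the connecting map $vw\mapsto v\otimes\tau(w)+w\otimes\tau(v)$, which is the same line bundle. Let $f\colon Z=\PP(\mathcal G)\to\PP^1$ be the natural map. We obtain a surjection
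$$
f_*(\omega_Z\otimes\cO_Z(5))=h_*\Sym^2\mathcal G\otimes\cO(-1)\longrightarrow\cO(-3).
$$
Put $\omega=\cO(-3)$ and $\cA=\omega_Z\otimes\cO_Z(5)\otimes f^*\cO(3)$. Then $f_*\cA$ surjects onto $\cO_{\PP^1}$, and $\cA+f^*\omega-K_Z$ is nef. But $\omega+H-K_{\PP^1}$ has negative degree when $\deg H<1$.
\end{ex}

\begin{thebibliography}{BFMT}

\bibitem[BFMT]{BFMT} B.~Bakker, S.~Filipazzi, M.~Mauri, J.~Tsimerman, Baily--Borel compactifications of period images and the b-semiampleness conjecture, arXiv:2508.19215.

\bibitem[BP]{BP} A.~Broustet, G.~Pacienza, Rational connectedness modulo the non-nef locus, Comment. Math. Helv. \textbf{86} (2011).

\bibitem[F1]{F-slc} O.~Fujino, Fundamental theorems for semi log canonical pairs, Algebr. Geom. \textbf{1} (2014).

\bibitem[F2]{F-book} O.~Fujino, \emph{Foundations of the minimal model program}, MSJ Memoirs \textbf{35}, 2017.

\bibitem[F3]{F-slctriv} O.~Fujino, Fundamental properties of basic slc-trivial fibrations, arXiv:1804.11134.

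\bibitem[F4]{F-sub} O.~Fujino, Subadjunction for quasi-log canonical pairs and its applications, Publ. Res. Inst. Math. Sci. \textbf{58} (2022).

\bibitem[F5]{F-cone} O.~Fujino, Cone theorem and Mori hyperbolicity, arXiv:2102.11986.

\bibitem[FF]{FF} O.~Fujino, T.~Fujisawa, Variations of mixed Hodge structure and semipositivity theorems, Publ. Res. Inst. Math. Sci. \textbf{50} (2014).

\bibitem[FFS]{FFS} O.~Fujino, T.~Fujisawa, M.~Saito, Some remarks on the semipositivity theorems, Publ. Res. Inst. Math. Sci. \textbf{50} (2014); numbering as in arXiv:1302.6180.

\bibitem[FG]{FG} O.~Fujino, Y.~Gongyo, On canonical bundle formulas and subadjunctions, Michigan Math. J. \textbf{61} (2012).

\bibitem[FH]{FH} O.~Fujino, K.~Hashizume, Adjunction and inversion of adjunction, arXiv:2105.14531.

\bibitem[HL]{HL} C.~D.~Hacon, J.~Liu, Existence of flips for generalized lc pairs, Camb. J. Math. \textbf{11} (2023).

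\bibitem[HM]{HM} C.~D.~Hacon, J.~McKernan, On Shokurov's rational connectedness conjecture, Duke Math. J. \textbf{138} (2007).

\bibitem[HPS]{HPS} C.~D.~Hacon, M.~Popa, C.~Schnell, Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and P\u{a}un, Contemp. Math. \textbf{712} (2018).

\bibitem[HanL]{HanL} J.~Han, W.~Liu, On a generalized canonical bundle formula for generically finite morphisms, arXiv:1905.12542.

\bibitem[Ks]{Ks} M.~Kashiwara, A study of variation of mixed Hodge structure, Publ. Res. Inst. Math. Sci. \textbf{22} (1986).

\bibitem[Ka]{Ka} Y.~Kawamata, Subadjunction of log canonical divisors II, Amer. J. Math. \textbf{120} (1998).

\bibitem[Mc]{Mc} P.~M.~McDonald, Multiplier ideals and klt singularities via (derived) splittings, arXiv:2307.07906.

\bibitem[S1]{S1} M.~Saito, Modules de Hodge polarisables, Publ. Res. Inst. Math. Sci. \textbf{24} (1988).

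\bibitem[S2]{S2} M.~Saito, Mixed Hodge modules, Publ. Res. Inst. Math. Sci. \textbf{26} (1990).

\bibitem[S3]{S3} M.~Saito, On Koll\'ar's conjecture, Proc. Sympos. Pure Math. \textbf{52}, Part 2 (1991).

\bibitem[SY]{SY} C.~Schnell, R.~Yang, Higher multiplier ideals, arXiv:2309.16763.

\bibitem[Sc]{Sc} K.~Schwede, $F$-adjunction, Algebra Number Theory \textbf{3} (2009).

\end{thebibliography}

\end{document}
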